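\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\smt}{\operatorname{smt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Near}{\textnormal{\textsc{Near}}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\Repair}{\textnormal{\textsc{Repair}}}

\title{Dynamic Euclidean Steiner Trees with Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euclidean Steiner tree problem is one of the classical problems of geometric optimisation.
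When points are inserted and deleted, a $(1+\eps)$-approximate tree could so far be maintained only implicitly, using randomisation, for points on a bounded grid.
Chan, Goranci, Jiang, Wang and Xue asked whether its edges can be maintained explicitly in polylogarithmic time.
We show that they can.
For fixed $\eps$ and dimension, we deterministically maintain a $(1+\eps)$-approximate Steiner tree of arbitrary real-valued points on a Real-RAM.
Every update changes $O(1)$ edges and takes $O(\log n)$ amortised time, which is optimal.
If the solution may contain cycles, the time bound holds in the worst case.
Our starting point is the no-thin-slices invariant of the aligned quadtree of de Berg, Conradi, van der Hoog and Rotenberg.
For travelling salesman tours the same question has a negative answer: ratio $1.04$ already forces $\Omega(n)$ edge changes per update.
\end{abstract}

\paragraph{AI statement.}
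This paper was written by an AI system. Its proofs have not been independently verified.

\section{Introduction}

The Euclidean Steiner tree problem asks for a shortest network that connects a set $P$ of $n$ points in $\R^d$ and that may branch at additional points.
Together with the travelling salesman problem, it is the standard example of a problem with a geometric approximation scheme~\cite{Arora,Mitchell,RaoSmith}.
We study both problems when $P$ changes by insertions and deletions.
Chan, Goranci, Jiang, Wang and Xue~\cite[Section~1.1]{CGJWX} asked whether the edges of a $(1+\eps)$-approximate Steiner tree can be maintained in polylogarithmic time per update, and remarked that the question is also open for tours.
We answer both questions. For trees the answer is yes, in optimal time. For tours the answer is no.

\paragraph{The Real-RAM.}
Our model is that of~\cite{Aligned}.
Real numbers can be stored, compared, added, subtracted, multiplied and divided in constant time.
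They cannot be rounded, and their bits are not accessible.
We assume no bound on the coordinates of $P$ or on its spread.

\paragraph{Steiner networks.}
A \emph{network} $G$ is a finite graph whose vertices have positions in $\R^d$.
Its length $\len(G)$ is the total Euclidean length of its edges.
Vertices may share a position and edges may cross, but neither creates a connection.

\begin{definition}
A \emph{Steiner network} of $P$ is a connected network with one designated vertex, called a \emph{terminal}, at each point of $P$.
It is a \emph{Steiner tree} if it has no cycle.
We write $\smt(P)$ for the minimum length of a Steiner tree of $P$.
A dynamic solution is \emph{explicit} if its vertices and edges are stored after every update.
Its \emph{recourse} is the number of vertices and edges that an update adds or removes.
\end{definition}

Earlier work on changing point sets falls into four groups.
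\begin{enumerate}
\item \emph{Implicit solutions.}
Chan et al.~\cite{CGJWX} maintain Arora's dynamic program for points in a grid $[\Delta]^d$.
Their algorithm is randomised. For fixed $d$ and $\eps$, its amortised update bound contains a factor $(\log\Delta)^{O(\eps^{-d})}$.
The ratio is $1+\eps$, but the tree is accessible only through queries, and its recourse is not bounded.

\item \emph{Spanning trees.}
Exact and approximate Euclidean minimum spanning trees can be maintained explicitly, the latter in polylogarithmic amortised time in any fixed dimension~\cite{Eppstein,HLT,LSO}.
This cannot give a ratio below $2/\sqrt3$, as an equilateral triangle shows.

\item \emph{General metrics and graphs.}
Following Imase and Waxman~\cite{IW}, a constant ratio is possible with constant recourse under insertions~\cite{GGK}, and with constant amortised recourse under insertions and deletions~\cite{GK}.
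Sublinear update times for graphs appear in~\cite{Lacki,Giliberti}.
None of these ratios is below $2$.

\item \emph{Light spanners.}
Bhore, Conroy and Filtser~\cite{BCF} maintain a spanner of length $O(\smt(P))$, in time polylogarithmic in the spread of $P$.
\end{enumerate}
To our knowledge, no earlier algorithm maintains an explicit $(1+\eps)$-approximate Steiner tree in sublinear update time, nor with constant recourse in any amount of time.

\paragraph{Contribution.}
We first prove that an explicit $1.04$-approximate tour in the plane needs $\Omega(n)$ amortised recourse (Theorem~\ref{thm:tour}).

Our main result is a deterministic data structure of size $O(n)$ that explicitly maintains a Steiner network of length at most $(1+\eps)\smt(P)$.
Each update has recourse $O(1)$ and takes $O(\log n)$ time, both in the worst case (Theorem~\ref{thm:main}).
We then remove the cycles of this network.
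The resulting Steiner tree still has constant worst-case recourse, and its update time is $O(\log n)$ amortised (Theorem~\ref{thm:tree}).
The dependence on $n$ is optimal in the algebraic computation tree model.
We do not obtain a worst-case time bound for the acyclic version.
The hidden constants are iterated exponentials in $1/\eps$, and we have not tried to reduce them.

The starting point is the \emph{aligned quadtree} of de Berg, Conradi, van der Hoog and Rotenberg~\cite{Aligned}.
Their idea is to give up the canonical grid and to choose each cut online, such that it never slices a thin part off the region that it splits.
They use this to obtain a packing property.
We use it to give every local subproblem its own grid, such that grids of very different scales keep away from each other.
An update is then noticed by only $O(1)$ subproblems, even when the point lies inside $\Omega(n)$ of them.
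Other borrowed ideas are credited where we use them.

\paragraph{Organisation and preliminaries.}
Section~\ref{sec:tour} gives the lower bound, Section~\ref{sec:network} the dynamic network, and Section~\ref{sec:ext} the tree.
Two auxiliary data structures are proved in the appendices.
The dimension $d$ and a rational $\eps\in(0,1]$ are fixed, and $O(\cdot)$ hides factors that depend only on them.
We write $|uv|$ for the $\ell_\infty$-distance, $\diam$ for the $\ell_\infty$-diameter, and $B(x,t)$ for the closed cube $\{y:|xy|\le t\}$.
The Euclidean length of a segment $uv$ lies between $|uv|$ and $d|uv|$.
Logarithms are binary.

\section{A lower bound for explicit tours}\label{sec:tour}

A single distant point can change the fine structure of every good tour.

\begin{theorem}\label{thm:tour}
For every positive multiple $n$ of four, there are a set $P$ of $n$ points in the plane and a point $z$ with the following property.
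If $T$ and $T'$ are $1.04$-approximate tours of $P$ and $P\cup\{z\}$, then at least $0.03n-2$ edges of $T'$ are not in $T$.
\end{theorem}

\begin{proof}
Let $m=n/2-1$, which is odd. Let $P=\{0,\dots,m\}\times\{0,\frac12\}$ and $z=(m/2,-m)$.
We call the $m+1$ vertical pairs in $P$ \emph{rungs}.
A rung has length $\frac12$, and all other pairs have distance at least $1$.

The bounding rectangle of $P$ is a tour of length $2m+1$.
Suppose that $T$ uses $R$ rungs. Its other edges travel a horizontal distance of at least $2m$.
Hence $2m+R/2\le1.04(2m+1)$, and $R\le0.16m+2.08$.

The path that zigzags through all rungs from $(0,0)$ to $(m,0)$ has length $m+(m+1)/2$.
Closing it through $z$ adds $\sqrt5\,m$, so $P\cup\{z\}$ has a tour of length at most $3.74m+\frac12$.
Suppose that $T'$ uses $R'$ rungs.
It has two edges of length at least $m$ at $z$, and $2m+1$ further edges.
Hence $4m+1-R'/2\le1.04(3.74m+\frac12)$, and $R'\ge0.22m+0.96$.
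Thus $R'-R\ge0.06m-1.12\ge0.03n-2$.
\end{proof}

Inserting and deleting $z$ in turn therefore forces $\Omega(n)$ changes per update, even for an algorithm that knows all updates in advance.

\subsection{Why should trees be easier?}

A tour has to decide how often it passes along the ladder, and that decision is global.
A tree only has to connect the ladder.
Informally, we exploit this in three steps.

\paragraph{(1) Connectivity can be enforced locally.}
It suffices that any two points at distance $r$ are joined by edges and by jumps of length at most $r/2$ between points of $P$.
The jumps are then connected by induction.
We show that it costs only a factor $1+\eps$ to demand this within a cube of side $O(r)$.

\paragraph{(2) An update affects few of these demands.}
A demand at scale $r$ needs only a coarse picture of the points in its cube.
This picture must be renewed before many small updates make it inaccurate.
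Here we use the no-thin-slices invariant.

\paragraph{(3) Changes need not cascade.}
The demands form a covering problem of bounded degree.
A constant number of rounds of local improvements solves it almost optimally, and each round turns one change into $O(1)$ changes.

\section{A dynamic Steiner network}\label{sec:network}

We first recall what we need from~\cite{Aligned}.
Each node of an \emph{aligned quadtree} is a pair $(C,R)$ of a cube $C$, its \emph{cell}, and a box $R\subseteq C$, its \emph{range}.
Both include their lower facets and exclude their upper facets. We write $|C|$ for the side length.
A \emph{leaf} stores at most one point, which lies in $R$.
A \emph{regular} node has the $2^d$ children $(Q,R\cap Q)$, where the cubes $Q$ arise by cutting $C$ along its midplanes.
A \emph{compressed} node has one child $(C^*,R\cap C^*)$.

\begin{theorem}[{\cite[Sections 3--4 and Appendix A]{Aligned}}]\label{thm:aligned}
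In every fixed dimension there is a constant $\delta\in(0,\frac1{12}]$ such that one can maintain an aligned quadtree of $n$ points, and a top tree over it, with $O(n)$ space, $O(\log n)$ worst-case update time, and the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item \emph{No thin slices.} If a midplane of a regular node $(C,R)$ cuts the interior of $R$, it leaves width at least $\delta|C|$ on both sides.
\item \emph{Guard.} If a compressed node $(C,R)$ has child cell $C^*$, and the plane through a facet of $C^*$ cuts the interior of $R$, it leaves width at least $|C^*|/12$ on both sides.
\item \emph{Packing.} Consider a set of nodes whose ranges meet a ball of radius $t$. If none is an ancestor of another, and the lowest common ancestor of any two has a cell of side at least $\rho$, then the set has size $O((1+t/\rho)^d)$.
\end{enumerate}
If there are only insertions, no rebuilding is needed. An insertion then creates at most one regular node and preserves all existing regular nodes, with their cells and ranges.
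\end{theorem}

We derive two tools from this theorem.
The first is approximate nearest-neighbour search. Logarithmic bounds for it are known by other methods~\cite{Besp,ColeGottlieb}, and Appendix~\ref{app:ann} gives a proof in our model.

\begin{lemma}[Proximity]\label{lem:ann}
In every fixed dimension, $n$ points can be stored in $O(n)$ space such that updates and the following queries take $O(\log n)$ worst-case time.
\begin{itemize}[noitemsep]
\item $\Near(x)$ returns a stored point whose distance to $x$ is at most twice the minimum.
\item $\Sample(x,t,\rho)$, for $t/\rho=O(1)$, returns $O(1)$ stored points in $B(x,t+\rho)$ such that every stored point in $B(x,t)$ is within distance $\rho$ of one of them.
\end{itemize}
\end{lemma}

The second tool supplies grid lines.
On a word machine, a grid of scale $2^i$ could use the odd multiples of $2^i$.
A short interval then contains only $O(1)$ lines of all the coarser grids together.
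The following structure has the same effect without rounding.

\begin{lemma}[Ruler]\label{lem:ruler}
One can maintain a growing set of \emph{marks} on the real line, each with a fixed position and a fixed positive \emph{size}, under the following operations.
\begin{enumerate}[label=(\roman*),noitemsep]
\item A \emph{request} $(x,\ell)$ returns a mark in $(x,x+2\ell]$ whose size lies in $[\ell,2\ell/\delta]$.
\item Given $\sigma>0$ and an interval of length $O(\sigma)$, list its marks of size at least $\sigma$. There are $O(1)$ of them.
\end{enumerate}
After $m$ requests the space is $O(m)$, and each operation takes $O(\log m)$ worst-case time.
\end{lemma}

\begin{proof}
We keep an insertion-only aligned quadtree in dimension one.
Each regular node $(C,R)$ whose midpoint lies in the interior of $R$ gives a mark of size $|C|$ at that midpoint.

Let $y$ and $y'$ be the marks of distinct nodes $(C,R)$ and $(C',R')$, where the second node is not an ancestor of the first.
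If the first is an ancestor of the second, then $R'$ lies on one side of $y$.
Otherwise $R$ and $R'$ are disjoint.
In both cases $y$ is not in the interior of $R'$, so the no-thin-slices property gives $|y-y'|\ge\delta|C'|$.
Marks of size at least $\sigma$ are therefore at least $\delta\sigma$ apart.
We store the marks in a balanced search tree by position, with the largest size in each subtree. This gives~(ii).

For a request, we insert those of $x$, $x+\ell$ and $x+2\ell$ that are not yet stored.
The lowest common ancestor of the leaves of $x$ and $x+\ell$ is regular, and its half-open range contains both points.
It thus gives a mark in $(x,x+\ell]$ of size at least $\ell$.
In the same way there is such a mark in $(x+\ell,x+2\ell]$.
These two marks are less than $2\ell$ apart, so one of them has size at most $2\ell/\delta$.
We find it by~(ii).
\end{proof}

\subsection{Windows and their properties}

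Let $K\ge1$ and $1/\eta\ge20$ be integer constants. We fix them in Section~\ref{sec:pieces}.
We store $P$ in the structure of Lemma~\ref{lem:ann}.

\begin{definition}[Window]
A \emph{window} $w=(a,b)$ is created from two distinct points $a,b$ of the current set $P$.
Its \emph{centre} is $a$ and its \emph{scale} is $r=|ab|$.
It stores the following data, which never change.
\begin{itemize}
\item \emph{Tiles.} For each coordinate $j$, we cut the interval of length $8Kr+\eta r$ centred at $a_j$ into intervals of length $\eta r/2$, and request a mark in each.
These marks define a grid, whose bounded half-open boxes are the \emph{tiles} of $w$.
Their union is the \emph{frame} of $w$.
\item \emph{Snapshot.} This is the set $N_w=\{a,b\}\cup\Sample(a,3Kr,\eta r)$.
\end{itemize}
The window \emph{covers} an ordered pair $(u,v)$ if $u$ lies in a tile that meets $B(a,r/20)$ and $v$ lies in a tile that meets $B(b,r/20)$.
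\end{definition}

A window $w$ always has data $a,b,r$, and a window $w'$ has data $a',b',r'$.
The marks of $w$ have sizes in $[\eta r/4,\eta r/(2\delta)]$, and its tiles have diameter at most $\eta r$.
Its frame contains $B(a,4Kr)$ and lies in $B(a,5Kr)$.
If $w$ covers $(u,v)$, then
\begin{equation}\label{eq:cover}
|ua|\le r/10,\qquad |vb|\le r/10,\qquad 0.8r\le|uv|\le1.2r.
\end{equation}
We maintain a set of windows with three invariants.

\begin{invariant}[Separation]\label{inv:sep}
Distinct windows satisfy $\max\{|aa'|,|bb'|\}\ge\min\{r,r'\}/100$.
\end{invariant}

\begin{invariant}[Freshness]\label{inv:fresh}
A tile of a window contains a point of $P$ if and only if it did so when the window was created.
\end{invariant}

\begin{invariant}[Coverage]\label{inv:cover}
Every ordered pair of distinct points of $P$ is covered by a window.
\end{invariant}

The points of a snapshot may have been deleted long ago. Freshness nevertheless gives:
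\begin{enumerate}[label=(S\arabic*),noitemsep]
\item Every point of $N_w$ shares its tile with a point of $P$.
\item Every point of $P\cap B(a,2Kr)$ is within distance $2\eta r$ of $N_w$.
\end{enumerate}
For (S2), the tile of that point contained a point of $P\cap B(a,3Kr)$ when $w$ was created.
The rest of this section uses the invariants to prove the following theorem.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $d$ and $\eps>0$. There is a deterministic Real-RAM data structure of size $O(n)$ that explicitly maintains a Steiner network of length at most $(1+\eps)\smt(P)$ for a set $P\subset\R^d$ of current size $n$.
In the worst case, an insertion or deletion takes $O(\log n)$ time and has recourse $O(1)$.
\end{theorem}

We store the windows as points $(a,b)\in\R^{2d}$ in a second copy of Lemma~\ref{lem:ann}.

\begin{lemma}[Window packing]\label{lem:pack}
For any $x$, any $\rho>0$ and any constant $c$, there are $O(1)$ windows with scale in $[\rho,c\rho]$ and centre in $B(x,c\rho)$.
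They can be listed in $O(\log n)$ time. There are $O(n)$ windows in total.
\end{lemma}

\begin{proof}
As points of $\R^{2d}$, the windows in question lie in $B((x,x),2c\rho)$ and are at least $\rho/100$ apart. So there are $O(1)$ of them.
For each such window $w$, the query $\Sample((x,x),2c\rho,\rho/1000)$ returns a window $w'$ within distance $\rho/1000$.
Then $r'\ge\rho/2$, and Invariant~\ref{inv:sep} forces $w'=w$.

For the total number, take a well-separated pair decomposition of $P$~\cite{CK}.
It consists of $O(n)$ pairs of subsets of $P$. In each pair, both diameters are at most the distance between the two sets, and any two points of $P$ are separated by some pair.
By (S1), each window has points $u,v\in P$ in the tiles of $a$ and $b$. Assign it to a pair that separates $u$ and $v$.
If the sets of this pair have distance $\rho$, then the window has scale $\Theta(\rho)$ and its centre is within $O(\rho)$ of both sets.
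Hence each pair receives $O(1)$ windows.
\end{proof}

\subsection{Inserting and deleting a point}\label{sec:update}

Windows are never modified. We destroy them and create new ones by the following procedure.

\begin{lemma}[Repair]\label{lem:repair}
There is a procedure $\Repair(x,\rho)$ that creates $O(1)$ windows, preserves Invariant~\ref{inv:sep}, and makes $O(1)$ calls to the structures of Lemmas~\ref{lem:ann} and~\ref{lem:ruler}.
Afterwards, all pairs $u,v\in P\cap B(x,5K\rho)$ with $|uv|\ge\rho/10$ are covered.
\end{lemma}

\begin{proof}
We go through all ordered pairs $(a,b)$ of distinct points in $\Sample(x,5K\rho,\rho/1000)$.
Let $r=|ab|$. We query $\Near((a,b))$ among the windows.
If this returns a window within distance $r/50$, we do nothing.
Otherwise no window is within distance $r/100$, and we create the window $(a,b)$. This preserves Invariant~\ref{inv:sep}.

Given $u$ and $v$ as in the statement, let $a$ and $b$ be sample points within $\rho/1000$ of them.
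Then $r\ge0.098\rho$, so $|ua|,|vb|\le r/50$.
After $(a,b)$ is processed, some window $w'$ lies within $r/50$ of it, and $r'\ge0.96r$.
Thus $|ua'|,|vb'|\le0.04r\le r'/20$, and $w'$ covers $(u,v)$.
\end{proof}

\paragraph{Phases.}
A ruler only grows, so we replace it from time to time, as in global rebuilding~\cite{Overmars}.
A phase that starts with $n_0$ points lasts $\max\{1,\lceil n_0/4\rceil\}$ updates.
It starts with an empty ruler, which serves all windows created during the phase.
Each update destroys a constant number of windows from the previous phase.
By Lemma~\ref{lem:pack}, we can choose this constant such that none is left when the phase ends.
At most two rulers are therefore in use at any time.
We free the memory of an unused ruler gradually during the next phase.

\paragraph{The update.}
Let $p$ be the point that is inserted or deleted.
If $P\setminus\{p\}$ is empty, there are no windows and none are needed.
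Otherwise let $q=\Near(p)$ in $P\setminus\{p\}$, and let $s=|pq|$.
A window is \emph{disturbed} if $p$ lies in one of its tiles and $q$ does not lie in that tile.
We proceed as follows.
\begin{enumerate}[noitemsep]
\item Destroy all disturbed windows, and the windows that are due from the previous phase.
\item Insert or delete $p$.
\item Call $\Repair(a,r)$ for every destroyed window. After an insertion, also call $\Repair(p,s)$.
\end{enumerate}

\begin{lemma}[Update correctness]\label{lem:update}
An update preserves Invariants~\ref{inv:sep}--\ref{inv:cover}.
It creates and destroys $O(1)$ windows and takes $O(\log n)$ worst-case time.
\end{lemma}

\begin{proof}
\emph{Few windows are disturbed.}
Suppose that $p$ lies in the frame of a window $w$.
Before the update, the distinct tiles of $a$ and $b$ both contain a point of $P$, and one of these points is not $p$.
The frame has diameter at most $10Kr$, so
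\begin{equation}\label{eq:s}
s\le20Kr.
\end{equation}
If $w$ is disturbed, then for some coordinate $j$ one of its marks lies in the closed interval between $p_j$ and $q_j$.
This interval has length at most $s$, and by~\eqref{eq:s} the mark has size at least $\eta r/4\ge\eta s/(80K)$.
By Lemma~\ref{lem:ruler}(ii), there are $O(1)$ such marks over all coordinates and both rulers, and we can list them.
A mark of size $\sigma$ confines $r$ to $[2\delta\sigma/\eta,4\sigma/\eta]$, and we know that $|pa|\le5Kr$.
For each mark, Lemma~\ref{lem:pack} thus lists $O(1)$ candidate windows, and we test each of them directly.

An update therefore calls \Repair{} $O(1)$ times and makes $O(1)$ requests.
Consequently each ruler has size $O(n)$, and the time bound follows.

\emph{Invariants~\ref{inv:sep} and~\ref{inv:fresh}.}
The first is preserved by Lemma~\ref{lem:repair}.
For the second, if a tile of a surviving window contains $p$, then it contains $q$. It is thus occupied both before and after the update.

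\emph{Invariant~\ref{inv:cover}.}
An old pair whose window $w$ is destroyed is covered by $\Repair(a,r)$, by~\eqref{eq:cover}.
It remains to consider a pair $(p,v)$ after the insertion of $p$.
We have $|pv|\ge s/2$. If $|pv|\le5s$, then $\Repair(p,s)$ covers the pair.
Otherwise $|qv|>4s$, and some window $w$ covered $(q,v)$ before the update.
By~\eqref{eq:cover} we have $s<0.3r$. Hence $p\in B(a,2r)$ lies in the frame of $w$, and $|pv|\ge r/2$.
If $w$ survives, then $p$ lies in the tile of $q$, and $w$ covers $(p,v)$.
If $w$ is destroyed, then $\Repair(a,r)$ covers $(p,v)$.
The same argument applies to $(v,p)$.
\end{proof}

\subsection{Connecting points locally}

We now show that some near-optimal solution connects any two points close to where they lie.
This subsection is used only in the analysis.
The first lemma resembles the spanners of lightness $1+\eps$ of Bartal, Filtser and Neiman~\cite{BFN}.
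Its proof charges new edges to crossings with hyperplanes, as patching arguments do~\cite{Arora,KNW}.

\begin{lemma}[Short detours]\label{lem:detour}
For every $\xi>0$ there is a constant $\kappa=\kappa(\xi,d)$ with the following property.
To any Steiner network $G$ of $P$ one can add edges between terminals, of total length at most $\xi\len(G)$, such that any $u,v\in P$ are joined by a path inside $B(u,\kappa|uv|)$.
\end{lemma}

\begin{proof}
The cube $B(u,t)$ is defined by $2d$ inequalities. Order them by coordinate, and let $B_i(u,t)$ be the region defined by the first $i$ of them.
In round $i=1,\dots,2d$, we ensure that every ordered pair $(u,v)$ is joined inside $B_i(u,\kappa_i|uv|)$.
As $B_0=\R^d$, this holds for $i=0$ with $\kappa_0=1$.

Fix a round $i$ and a large constant $M$. Write $\kappa=\kappa_{i-1}$ and set $\kappa_i=M+8d\kappa$.
By reflection, we may assume that the new inequality is an upper bound on some coordinate $x_j$.
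The earlier inequalities bound $x_1,\dots,x_{j-1}$ on both sides, and possibly $x_j$ from below.
We go through the ordered pairs $(u,v)$ by non-decreasing distance $r=|uv|$.
If $u$ and $v$ are not yet joined inside $B_i(u,\kappa_ir)$, we add the edge $e=uv$ and put $r(e)=r$.
Let $G_i$ be the network after this round.

\paragraph{Good edges.}
For an added edge $e=uv$, let $\lambda(e)$ be the power of two in $[4d\kappa r(e),8d\kappa r(e))$.
Consider the nested dyadic grids in $\R^{j-1}$, all shifted by the same uniformly random vector in $[0,\max_e\lambda(e))^{j-1}$.
Call $e$ \emph{good} if the projection of $B(u,\kappa r(e))$ onto the first $j-1$ coordinates lies in a single grid cube $Q(e)$ of side $\lambda(e)$.
For $j=1$ every edge is good.
In general, $e$ fails to be good with probability at most $d\cdot2\kappa r(e)/\lambda(e)\le\frac12$.
We fix a shift for which the good edges contribute at least half of $\sum_e r(e)$.

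\paragraph{Crossings.}
Fix a hyperplane $h=\{x_j=t\}$ that contains no vertex, and let $X_t$ be the set of edges of $G_i$ that cross it.
A good edge $e=uv$ is \emph{active} if $u_j+r(e)<t<u_j+Mr(e)$. Then $u$ and $v$ lie below $h$.

For an active edge $e$, take a simple path $\pi$ in $G_{i-1}$ from $u$ to $v$ inside $B_{i-1}(u,\kappa r(e))$.
Since $e$ was added, $\pi$ has a vertex with $x_j>u_j+\kappa_ir(e)>t$.
Let $\alpha(e),\beta(e)\in X_t$ be the first and last edge on which $\pi$ crosses $h$. They are distinct.
The \emph{route} of $e$ starts where $\alpha(e)$ crosses $h$, follows $\pi$ back to $u$, takes $e$, and follows $\pi$ back from $v$ to where $\beta(e)$ crosses $h$.
It lies in the region
\[
U(e)=\{x:\ (x_1,\dots,x_{j-1})\in Q(e),\quad t-(M+\kappa)r(e)\le x_j\le t\},
\]
where we omit the lower bound on $x_j$ if $B_{i-1}$ has none.
By the choice of $\kappa_i$, we have $U(e)\subseteq B_i(u,\kappa_ir(e))$.

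We claim that the pairs $\{\alpha(e),\beta(e)\}$ of the active edges form a forest on the set $X_t$.
Suppose that they contain a cycle, and let $e=uv$ be the edge of this cycle that was added last.
Every other edge $e'$ of the cycle has $r(e')\le r(e)$, and so $\lambda(e')\le\lambda(e)$.
Consecutive routes share a crossing point, so their grid cubes intersect.
A grid cube that meets $Q(e)$ and is no larger than $Q(e)$ lies inside it.
By induction along the cycle, $Q(e')\subseteq Q(e)$ and hence $U(e')\subseteq U(e)$ for every $e'$.
The other routes, together with the two parts of $\pi$ in the route of $e$, thus join $u$ to $v$ inside $U(e)$.
All their edges were present before $e$ was added. This contradicts the addition of $e$ and proves the claim.

\paragraph{The added length.}
By the claim, at most $|X_t|$ edges are active at $t$. Integrating over $t$ gives
\[
(M-1)\sum_{e\text{ good}}r(e)\le\int|X_t|\,dt\le\len(G_i).
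\]
The length added in this round is at most $2d\sum_{e\text{ good}}r(e)\le\frac{2d}{M-1}\len(G_i)$.
After all rounds we have $\len(G_{2d})\le(1-\frac{2d}{M-1})^{-2d}\len(G)$. This is at most $(1+\xi)\len(G)$ if $M$ is large enough.
\end{proof}

\begin{lemma}[Local decomposition]\label{lem:decomp}
There are integers $k$ and $K$, depending only on $\eps$ and $d$, such that every $P$ has a family $\mathcal Z$ of subsets, each with between $2$ and $k$ points, with two properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\sum_{Z\in\mathcal Z}\smt(Z)\le(1+\eps)^2\smt(P)$.
\item Any $u,v\in P$ are joined by a sequence of points of $P$ in which any two consecutive points lie in a common set $Z\in\mathcal Z$ with $Z\subseteq B(u,K|uv|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Borchers and Du~\cite{BD} show that, for any $k\ge2$ and in any metric space, there is a connected hypergraph $\mathcal Z_0$ on $P$ whose sets have between $2$ and $k$ points and satisfy $\sum_{Z\in\mathcal Z_0}\smt(Z)\le(1+1/\lfloor\log k\rfloor)\smt(P)$.
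We take $k=2^{\lceil1/\eps\rceil}$.

For each $Z\in\mathcal Z_0$, place a \emph{hub} at distance $2\diam Z$ from one point of $Z$, and join it to all points of $Z$.
Its distance to each of them lies between $\diam Z$ and $3\diam Z$.
As $\diam Z\le\smt(Z)$, this gives a Steiner network of length at most $3dk\sum_{Z\in\mathcal Z_0}\smt(Z)$.
Apply Lemma~\ref{lem:detour} with $\xi=\eps/(3dk)$.
Let $\mathcal Z$ consist of $\mathcal Z_0$ and the added edges, viewed as sets of two points. Then~(i) holds.

For~(ii), take the terminals on a path from $u$ to $v$ inside $B(u,\kappa|uv|)$.
If this path visits the hub of $Z$, then the cube contains the hub and a point of $Z$.
Hence $\diam Z\le2\kappa|uv|$ and $Z\subseteq B(u,3\kappa|uv|)$. We set $K=\lceil3\kappa\rceil$.
\end{proof}

\subsection{Choosing the pieces}\label{sec:pieces}

Take $k$ and $K$ from Lemma~\ref{lem:decomp}. Put $L=16K$, and choose the integer $1/\eta$ such that
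\begin{equation}\label{eq:eta}
\eta\le\frac{\eps}{32dk}\qquad\text{and}\qquad\eta\le\frac1{40L}.
\end{equation}

\paragraph{Pieces.}
A window $w$ is \emph{trivial} if $a$ and $b$ are joined by a sequence of points of $N_w$ with steps of length at most $r/3$.
A \emph{piece} is a pair $(w,A)$ of a non-trivial window $w$ and a set $A\subseteq N_w$ with $2\le|A|\le k$.
Its scale is that of $w$.
It stores a Steiner tree $S$ of $A$ and a number $\ell$ with $\len(S)\le\ell\le(1+\eps)\smt(A)$.
Its \emph{cost} is $\ell+6dk\eta r$, which is $\Theta(r)$.
The second term will pay for attaching $S$ to the current points.

We can compute $S$ and $\ell$ in $O(1)$ time.
Indeed, an optimal tree has at most $k-2$ non-terminals, all in the bounding box of $A$.
Since $\smt(A)\ge\diam A$, it suffices to try all trees with at most $k-2$ non-terminals on a fine enough grid of $O(1)$ points in this box.
We approximate each edge length by $O(1)$ bisection steps.

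\paragraph{Constraints.}
Windows $w$ and $w'$ are \emph{neighbours} if $r/L\le r'\le Lr$ and $|aa'|\le2K(r+r')$.
A window is its own neighbour, and by Lemma~\ref{lem:pack} it has $O(1)$ neighbours.
The \emph{scope} of $w$ consists of the pieces of its neighbours.
For a set $X$ of pieces, let $\Gamma_w(X)$ be the graph on $N_w$ that joins $x$ and $y$ if
\begin{itemize}[noitemsep]
\item $|xy|\le r/3$, or
\item some piece $(w',A)\in X$ in the scope of $w$ has both $x$ and $y$ within distance $r/10$ of $A$.
\end{itemize}
The \emph{constraint} of $w$ demands that $a$ and $b$ are connected in $\Gamma_w(X)$.
We call $X$ \emph{feasible} if it satisfies all constraints.
The set of all pieces is feasible, because each non-trivial window has the piece $(w,\{a,b\})$.
We write $c(X)$ for the total cost of $X$, $\OPT$ for the least cost of a feasible set, and $W$ for the total cost of all pieces.

\begin{lemma}[Cost of the pieces]\label{lem:cost}
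We have $\OPT\le(1+\eps)^4\smt(P)$ and $W=O(\smt(P))$.
\end{lemma}

\begin{proof}
Take $\mathcal Z$ from Lemma~\ref{lem:decomp}.
A non-trivial window $w$ \emph{uses} $Z\in\mathcal Z$ if $Z\subseteq B(a,2Kr)$ and $\diam Z\ge r/4$.
Then $r/4\le\diam Z\le4Kr$, so any two windows that use $Z$ are neighbours.

\emph{A cheap set.}
For each $Z$ that is used, pick one window $w'$ that uses it.
By (S2), we can move each point of $Z$ by at most $2\eta r'$ to a point of $N_{w'}$.
The resulting set $A$ has at least two points, since $\diam Z>4\eta r'$.
We put the piece $(w',A)$ into $X$.
As $\smt(A)\le\smt(Z)+2dk\eta r'$ and $r'\le4\smt(Z)$, its cost is at most
\[
(1+\eps)\bigl(\smt(Z)+8dk\eta r'\bigr)\le(1+\eps)(1+32dk\eta)\smt(Z)\le(1+\eps)^2\smt(Z).
\]
Hence $c(X)\le(1+\eps)^4\smt(P)$.

\emph{Feasibility.}
Let $w$ be non-trivial, and let $u,v\in P$ lie in the tiles of $a$ and $b$.
The sequence from Lemma~\ref{lem:decomp}(ii) and its sets $Z$ lie in $B(u,K|uv|)\subseteq B(a,2Kr)$.
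Move each point of the sequence by at most $2\eta r$ to a point of $N_w$, sending $u$ to $a$ and $v$ to $b$.
A step of length at most $r/4$ now has length at most $r/4+4\eta r\le r/3$.
For a longer step, $w$ uses the corresponding set $Z$, so the piece $(w',A)$ chosen for $Z$ is in the scope of $w$.
Both moved ends of the step are within $2\eta r+2\eta r'\le4\eta Lr\le r/10$ of $A$.
Thus $a$ and $b$ are connected in $\Gamma_w(X)$.

\emph{The total cost.}
Since $w$ is non-trivial, the sequence above has a step longer than $r/4$.
So every non-trivial window uses some $Z$, and its $O(1)$ pieces cost $O(r)=O(\smt(Z))$.
Each $Z$ is used by $O(1)$ windows, as these are neighbours.
Lemma~\ref{lem:decomp}(i) now gives $W=O(\smt(P))$.
\end{proof}

Two pieces are \emph{adjacent} if they lie in a common scope. This defines a graph of bounded degree.
The shifting technique~\cite{HM,Baker} shows that it has cheap separators.

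\begin{lemma}[Separators]\label{lem:sep}
For every $\theta>0$ there is a constant $m(\theta)$ such that one can remove pieces of total cost at most $\theta W$ and leave only components with at most $m(\theta)$ pieces.
\end{lemma}

\begin{proof}
Let $g$ be a large constant.
Cut the axis of $\log r$ into intervals of length $g$, with a uniformly random offset.
For each resulting band of scales $(2^{-g}R,R]$, take a randomly shifted grid of side $gR$ in $\R^d$.
The \emph{class} of a piece consists of the band of its scale and the grid cube that contains the centre of its window.

The windows of adjacent pieces satisfy $|\log r-\log r'|=O(1)$ and $|aa'|=O(r)$, with constants independent of $g$.
Their classes therefore differ with probability $O(1/g)$.
Remove each piece that is adjacent to a piece of another class.
The expected removed cost is $O(W/g)$, which is at most $\theta W$ for large $g$.
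Every remaining component lies in one class, and by Lemma~\ref{lem:pack} a class has a bounded number of pieces.
\end{proof}

The next lemma involves no geometry. We prove it in Appendix~\ref{app:cover}.

\begin{lemma}[Dynamic covering]\label{lem:covering}
Consider pieces with positive costs, and constraints that each depend only on the chosen pieces in their scope.
Suppose that the following holds at all times.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Each constraint can be tested in $O(1)$ time, stays satisfied when more pieces are chosen, and is satisfied when all pieces are chosen.
\item Each scope has $O(1)$ pieces, each piece lies in $O(1)$ scopes, and the costs of adjacent pieces differ by a factor $O(1)$.
\item The conclusion of Lemma~\ref{lem:sep} holds for a fixed function $m$.
\end{enumerate}
Then, for any fixed $\gamma>0$, one can deterministically maintain a feasible set $X$ with $c(X)\le\OPT+\gamma W$ in linear space.
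Adding or removing $O(1)$ pieces and constraints takes $O(1)$ worst-case time and changes $X$ by $O(1)$ pieces.
\end{lemma}

Our instance satisfies (i)--(iii).
When a window is created or destroyed, we add or remove its pieces and its constraint.
We also find its neighbours by Lemma~\ref{lem:pack} and replace their constraints.
By Lemma~\ref{lem:cost}, we can choose the constant $\gamma$ such that $\gamma W\le\eps\smt(P)$.
With Lemma~\ref{lem:update}, we thus maintain a feasible set $X$ with
\begin{equation}\label{eq:X}
c(X)\le\bigl((1+\eps)^4+\eps\bigr)\smt(P),
\end{equation}
using $O(\log n)$ time and $O(1)$ changes to $X$ per point update.

\subsection{Attaching the pieces}\label{sec:attach}

Our network $G$ contains the terminals and, for each piece $(w,A)\in X$, a separate copy of its tree $S$.
The vertices of this copy at the points of $A$ are its \emph{ports}.
Each port needs a connection to a nearby terminal.
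We cannot use direct edges, since one terminal may serve many ports and then be deleted.

Instead, $G$ contains a rooted \emph{link forest}.
Its roots are the terminals, and each has at most one child.
Its other vertices are the ports, which have no children, and \emph{joints}, which have two.
To \emph{hang} a subtree at a terminal $t$, we make it the child of $t$ if $t$ has no child.
Otherwise, we give $t$ a new joint at the position of $t$ as its child. The children of this joint are the subtree and the old child of $t$.
After updating $X$, we change $G$ in three steps.
\begin{enumerate}[noitemsep]
\item An inserted point $p$ becomes a new root. If $p$ is deleted, we hang the subtree of its child, if any, at the point $q$ from Section~\ref{sec:update}, and remove $p$.
\item We remove each piece that left $X$. A joint that loses a port is replaced by its other child.
\item We add each piece that entered $X$, and hang each of its ports $x$ at $\Near(x)\in P$.
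\end{enumerate}
These steps have recourse $O(1)$.
We store the link forest in dynamic trees~\cite{ST}, which support links, cuts, changes of root, root queries and path-minimum queries in $O(\log n)$ worst-case time.

\begin{invariant}[Short links]\label{inv:link}
Let $x$ be a port of a piece of the window $w$.
All proper ancestors of $x$ lie in one tile of $w$, and this tile meets $B(x,2\eta r)$.
\end{invariant}

\begin{lemma}\label{lem:link}
Invariant~\ref{inv:link} holds after every update, and $\len(G)\le c(X)$.
\end{lemma}

\begin{proof}
By (S1), a new port is hung at a terminal within distance $2\eta r$. This terminal lies in $B(a,4Kr)$, and so in a tile.
A new joint has the position of its root, and removing a joint only removes an ancestor.
Finally, suppose that the root of $x$ changes from $p$ to $q$ and that the piece of $x$ stays in $X$.
Then $w$ was not disturbed, so $q$ lies in the tile of $p$. This proves the invariant.

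An edge of the link forest thus has Euclidean length at most $3d\eta r$, where $r$ is the scale of any port below it.
Charge the edge above a port to that port. Charge the edge above a joint to the leftmost port in its right subtree.
Each port is charged at most twice, so each piece is charged at most $6dk\eta r$.
\end{proof}

\begin{lemma}[Halving]\label{lem:halve}
Given distinct $u,v\in P$, we can find in $O(\log n)$ time a sequence of $O(1)$ terminals from $u$ to $v$ such that any two consecutive terminals either
\begin{enumerate}[label=(\alph*),noitemsep]
\item have distance at most $|uv|/2$, or
\item are roots of ports of the same piece of $X$, whose scale is at most $2L|uv|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Invariant~\ref{inv:cover}, \eqref{eq:cover} and Lemma~\ref{lem:pack}, we can find a window $w$ that covers $(u,v)$.
As $X$ is feasible, $\Gamma_w(X)$ has a path from $a$ to $b$.
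Replace each vertex $x$ of this path by the terminal $\Near(x)$, which is within distance $2\eta r$.
For each edge $xy$ that is due to a piece, insert the roots of two ports of that piece within $r/10$ of $x$ and of $y$.
The piece has scale at most $Lr\le2L|uv|$. By Invariant~\ref{inv:link}, these roots are within $3\eta Lr$ of their ports.
Finally, put $u$ in front and $v$ at the end.

Every step other than those between two inserted roots has length at most $r/3+4\eta r$ or $r/10+2\eta r+3\eta Lr$.
By~\eqref{eq:eta} and~\eqref{eq:cover}, both are at most $0.4r\le|uv|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:halve} and induction on $|uv|$, any two terminals are connected in $G$.
Every other vertex is connected to a terminal, so $G$ is a Steiner network.
By Lemma~\ref{lem:link} and~\eqref{eq:X}, its length is at most $(1+16\eps)\smt(P)$, and we run the construction with $\eps/16$ in place of $\eps$.
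There are $O(n)$ windows, pieces and ports, so the space is $O(n)$.
Updating the windows, the set $X$ and the link forest takes $O(\log n)$ worst-case time and changes $O(1)$ vertices and edges of $G$.
\end{proof}

\section{Extensions}\label{sec:ext}

We now turn the network into a tree, and then discuss optimality.
A general dynamic spanning forest algorithm~\cite{HLT} would take $O(\log^2n)$ amortised time.
We instead find replacement edges with Lemma~\ref{lem:halve}.
The analysis uses a sum of logarithms of edge lengths as its potential, an idea from online Steiner trees~\cite{GGK,GK}.
Let $\mu(P)$ be the minimum of $\sum_{xy\in T}\log|xy|$ over all spanning trees $T$ of $P$, and let $\mu(P)=0$ if $|P|\le1$.

\begin{lemma}\label{lem:mu}
Let $p\in P$ have distance $s^*$ to the non-empty set $P\setminus\{p\}$. Then
\[
\log s^*-3^d\le\mu(P)-\mu(P\setminus\{p\})\le\log s^*.
\]
\end{lemma}

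\begin{proof}
For the upper bound, attach $p$ to its nearest neighbour.
For the lower bound, take an optimal tree of $P$, and let $y,y'$ be neighbours of $p$ with $|py|\le|py'|$.
By optimality, $|yy'|\ge|py'|$.
By the triangle inequality, the point of the segment $py'$ at distance $|py|$ from $p$ is then at least $|py|$ away from $y$.
The unit vectors from $p$ towards its neighbours are thus at least $1$ apart, so $p$ has at most $3^d$ neighbours.
Remove $p$, and join its other neighbours to its closest neighbour.
This removes one edge of length at least $s^*$, and replaces fewer than $3^d$ edges by edges at most twice as long.
\end{proof}

\begin{theorem}[Steiner tree]\label{thm:tree}
Fix $d$ and $\eps>0$. There is a deterministic Real-RAM data structure of linear size that explicitly maintains a Steiner tree of $P\subset\R^d$ of length at most $(1+\eps)\smt(P)$.
Every update has recourse $O(1)$.
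Starting from the empty set, any $t$ updates take $O(t\log n)$ time, where $n$ is the maximum size of $P$.
\end{theorem}

\begin{proof}
Let $H$ be the multigraph whose nodes are the terminals and the pieces of $X$, and in which each port is an edge between its piece and its root.
We maintain a spanning tree $T$ of $H$.
Our Steiner tree is obtained from $G$ by removing, for each port that is not in $T$, the edge to its parent in the link forest.
This is a spanning tree of $G$: without all edges above ports, $G$ falls into one tree for each node of $H$.
Its length is therefore at most $\len(G)$.

During an update, $T$ may also contain \emph{temporary} edges between terminals.
We store the Steiner tree and the temporary edges in dynamic trees~\cite{ST}.
We can then test connectivity, and find the first port edge on a path, in $O(\log n)$ time.
Writing $r_i$ for the scale of piece $i$, we use the potential
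\[
\Phi=\sum_{i\in X}(\deg_T(i)-1)\log(10Kr_i)+\sum_{uv\text{ temporary}}\log|uv|-\mu(P).
\]
Between updates we have $\Phi\ge0$.
To see this, replace each piece $i$ by a star on its neighbours in $T$.
This gives a spanning tree of $P$. By Invariant~\ref{inv:link}, these neighbours lie in one frame, so the $\deg_T(i)-1$ edges of the star have length at most $10Kr_i$.

\paragraph{Following the changes of $G$.}
We may assume that $P\setminus\{p\}$ is non-empty. Let $s^*$ be as in Lemma~\ref{lem:mu}, so that $s\le2s^*$.
We keep $T$ a tree during the three steps of Section~\ref{sec:attach}.
\begin{itemize}
\item If $p$ is inserted, we add the temporary edge $pq$. By Lemma~\ref{lem:mu}, $\Phi$ grows by at most $1+3^d$.
\item If $p$ is deleted, we first remove from $T$ the first edge on the path from $p$ to $q$.
Hanging the subtree of $p$ at $q$ then identifies two nodes in different components, which restores a tree.
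The removed edge led to a piece $i$ that has a second terminal as a neighbour, so $10Kr_i\ge s^*$.
By Lemma~\ref{lem:mu}, $\Phi$ does not grow.
\item If a piece $i$ is removed, we replace it by a star of temporary edges on its at most $k$ neighbours in $T$.
Each neighbour lies in the frame of the piece, unless it is $q$ and has just replaced $p$. In that case $s\le20Kr_i$ by~\eqref{eq:s}.
The new edges thus have length at most $30Kr_i$, and $\Phi$ grows by at most $k\log3$.
\item If a piece is added, we put one of its ports into $T$. This does not change $\Phi$.
\end{itemize}
We now have $O(1)$ temporary edges, and $\Phi$ has grown by $O(1)$.

\paragraph{Removing the temporary edges.}
While there is a temporary edge $uv$, we remove it, which splits $T$ into two parts.
The sequence of Lemma~\ref{lem:halve} has two consecutive terminals $x,y$ in different parts, and we find them in $O(\log n)$ time.
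In case~(a), we add the temporary edge $xy$. Then $\Phi$ drops by at least $1$.
In case~(b), the piece lies in the part of one of them, say $x$. We add its port with root $y$ to $T$.
Then $\Phi$ grows by at most $\log(20KL)$, and there is one temporary edge fewer.

The loop ends, since case~(a) halves a distance between distinct terminals.
Case~(b) occurs $O(1)$ times per update, so the final tree differs from the previous one in $O(1)$ vertices and edges.
As $\Phi$ starts at $0$ and ends non-negative, case~(a) occurs $O(t)$ times during $t$ updates.
\end{proof}

\paragraph{Optimality.}
In the algebraic computation tree model, computing a tour of $n$ points within any constant factor of the optimum takes $\Omega(n\log n)$ time~\cite{DKS}.
A depth-first traversal turns a $(1+\eps)$-approximate Steiner network into a $2(1+\eps)$-approximate tour, without any operation on reals.
Hence $n$ insertions take $\Omega(n\log n)$ time in this model, which matches Theorems~\ref{thm:main} and~\ref{thm:tree}.

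\appendix

\section{Approximate nearest neighbours}\label{app:ann}

We search the top tree of the aligned quadtree level by level, and show that $O(1)$ clusters per level suffice.

\begin{proof}[Proof of Lemma~\ref{lem:ann}]
A top tree~\cite{TopTrees} is a binary tree of height $O(\log n)$ whose nodes are \emph{clusters}.
A cluster is a connected set of quadtree edges, and at most two of its vertices are incident to edges outside it.
The children of a cluster partition its edges, and the leaves are single edges.
An update rebuilds $O(\log n)$ clusters. We ignore the trivial case of a quadtree without edges.

The \emph{zone} of a quadtree node is its range minus the ranges of its children.
The zone of a cluster is the union of the zones of its vertices, except for its top vertex.
It equals the union of the ranges of the children of the top vertex in the cluster, minus the ranges of the $O(1)$ children that hang off its other vertices.
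So it is a union of $O(1)$ boxes, and it is determined by the top vertex, the boundary vertices, and their incident edges in the cluster.
Each cluster stores this information. It also stores a \emph{witness}, which is a stored point in its zone, if there is one.
Both are computed from the two child clusters in $O(1)$ time.

\paragraph{The query.}
For $\Near(x)$, we keep a list of clusters, which starts with the root cluster.
Let $r$ be the smallest distance from $x$ to the witness of any cluster listed so far.
We stop if $r=0$. Otherwise let $D=\{y:|xy|<r/2\}$.
In each round we discard every cluster that has no witness, is a single edge, or has a zone disjoint from $D$.
We replace each surviving cluster by its two children and update $r$.
When the list is empty, we return the best witness.

Consider the listed clusters whose zones contain a nearest neighbour $y$ of $x$.
The last of them is discarded. Either it is a single edge and $y$ is its witness, or $|xy|\ge r/2$ at that time.
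Since $r$ never grows, the answer is correct.
It remains to show that $O(1)$ clusters survive each round.

\paragraph{Special nodes.}
Let $\mathcal A$ be the set of quadtree nodes whose range meets $D$ and has a side of length at least $r/2$.
It is closed under taking parents, and all its cells have side at least $r/2$.
By the packing property, the tree $\mathcal A$ has $O(1)$ leaves.
Call a node of $\mathcal A$ \emph{special} if its range contains a point of $D$ that is in the range of none of its children in $\mathcal A$.

Follow a path from the root to a leaf of $\mathcal A$.
By Theorem~\ref{thm:aligned}(i) and~(ii), in each step every facet of the range either stays in its plane or moves inwards by at least $\delta r/2$.
In a step from a special node, some facet sweeps over the corresponding coordinate of a point of $D$.
For a fixed facet, the swept intervals are disjoint, and only $O(1/\delta)$ of them meet the projection of $D$, which has length $r$.
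Each path thus has $O(1)$ special nodes, and there are $O(1)$ special nodes in total.

\paragraph{Counting the survivors.}
The zone of a survivor contains a point $z\in D$, and a witness at distance at least $r$ from $x$.
The range of its top vertex contains both, so this vertex is in $\mathcal A$.
The cluster contains the path from its top vertex to the node whose zone contains $z$, and this path has at least one edge.
The last node of $\mathcal A$ on this path is special, as $z$ shows.
So every survivor contains an edge incident to a special node.
The listed clusters are edge-disjoint and the quadtree has bounded degree. Hence there are $O(1)$ survivors.

\paragraph{Sampling.}
For $\Sample(x,t,\rho)$, take a grid of $O(1)$ points such that each point of $B(x,t)$ is within $\rho/3$ of one of them.
Call \Near{} on each grid point, and keep the answers that lie in $B(x,t+\rho)$.
If a stored point $y\in B(x,t)$ is within $\rho/3$ of a grid point, then the answer for that grid point is within $\rho/3+2\rho/3=\rho$ of $y$.
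\end{proof}

\section{Dynamic covering}\label{app:cover}

We apply a constant number of rounds of independent local improvements, as Nguyen and Onak~\cite{NO} do for sublinear-time algorithms.
The exchange argument follows the separator-based analysis of local search~\cite{MR,CH}.

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
Let $D\ge1$ bound the degree of the adjacency graph. Put $\theta=\gamma/(4(D+1))$ and $m=m(\theta)$.

Let $X$ be feasible.
A \emph{move} for $X$ is a pair $(U,Y)$, where $U$ is a non-empty connected set of at most $(D+1)m$ pieces and $Y\subseteq U$, such that $(X\setminus U)\cup Y$ is feasible and the \emph{gain} $c(X\cap U)-c(Y)$ is at least $\theta c(U)$.
Two moves \emph{conflict} if their sets $U$ intersect or contain adjacent pieces.

A \emph{stage} has a feasible input $X$. It maintains a maximal set $\mathcal M$ of pairwise non-conflicting moves for $X$, and its output $X'$ is the result of applying all of them.
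Each scope meets the set $U$ of at most one move in $\mathcal M$, so $X'$ is feasible.
We chain a constant number of stages. The input of the first is the set of all pieces, and the output of the last is our solution.

\paragraph{The gain of a stage.}
Let $E(X)=c(X)-\OPT-\gamma W/2$. We show that $c(X)-c(X')\ge\beta E(X)$ for a constant $\beta\in(0,1)$.

Let $X^*$ be optimal. By~(iii), there is a set $F$ with $c(F)\le\theta W$ whose removal leaves components $C_1,C_2,\dots$ of size at most $m$.
Let $F_j\subseteq F$ be the set of pieces of $F$ adjacent to $C_j$, and put
\[
U_j=C_j\cup F_j,\qquad Y_j=(X^*\cap C_j)\cup F_j.
\]
The set $U_j$ is connected and has at most $(D+1)m$ pieces.
Moreover, $(X\setminus U_j)\cup Y_j$ is feasible.
Indeed, a scope that meets $C_j$ lies in $U_j$, and there the new set contains all pieces of $X^*$.
In every other scope, the new set contains all pieces of $X$.

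Let $g_j=c(X\cap U_j)-c(Y_j)$, which is at least $c(X\cap C_j)-c(X^*\cap C_j)-c(F_j)$.
Each piece of $F$ lies in at most $D$ sets $F_j$. Therefore
\[
\sum_jg_j\ge c(X)-\OPT-(D+1)\theta W\qquad\text{and}\qquad\sum_jc(U_j)\le(D+1)W.
\]
A pair $(U_j,Y_j)$ that is not a move has $g_j<\theta c(U_j)$.
The pairs that are moves thus have total gain at least $c(X)-\OPT-2(D+1)\theta W=E(X)$.

By maximality, each of these moves conflicts with some $(U,Y)\in\mathcal M$, possibly itself.
A fixed $(U,Y)$ conflicts with $O(1)$ of them.
In each such case $U\cup U_j$ is connected and has $O(1)$ pieces, so~(ii) gives $g_j\le c(U_j)=O(c(U))$.
The gain of $(U,Y)$ is at least $\theta c(U)$. Hence the total gain of $\mathcal M$ is at least $\beta E(X)$ for a constant $\beta\in(0,1)$.

We conclude that $E(X')\le(1-\beta)E(X)$.
The first input has $E\le W$, so after a constant number of stages we have $E\le\gamma W/2$. This is the claimed bound.

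\paragraph{Updates.}
Suppose that $O(1)$ pieces and constraints are added or removed, and that the input of a stage changes by $O(1)$ pieces and is feasible again.
Call a piece \emph{touched} if it is added or removed, enters or leaves the input, or lies in the scope of an added or removed constraint.
Whether $(U,Y)$ is a move depends only on $U$, the constraints whose scopes meet $U$, and the input on $U$ and these scopes.

We discard each move of $\mathcal M$ whose set $U$ contained or was adjacent to a touched piece before the update.
There are $O(1)$ such moves.
The remaining ones are still moves. They still do not conflict, since new adjacencies join touched pieces.
Now consider a move that conflicts with none of them.
Either it was not a move before, or it conflicted with a discarded move.
So its set $U$ contains or is adjacent to a touched piece or a piece of a discarded move.
There are $O(1)$ pairs $(U,Y)$ of this kind. We test them all and add moves greedily, which makes $\mathcal M$ maximal again.

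This takes $O(1)$ time and changes the output by $O(1)$ pieces.
We update the constantly many stages in order. Each stage stores $O(1)$ words per piece.
\end{proof}

\end{document}
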